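# Polynomial Kernels for Cut Problems in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kratsch and Wahlström showed that Odd Cycle Transversal, Almost 2-SAT, and Multiway Cut with a fixed number of terminals have problem kernels of size polynomial in the solution size $k$. Their algorithms invert matrices as large as the input. On large instances with small $k$, reducing the data thus takes longer than solving the problem.

We show that all three problems have randomized polynomial kernels computable in $m\cdot(k\log m)^{O(1)}$ time on inputs of size $m$. We obtain the same bound, on arbitrary digraphs, for the tools behind these kernels: gammoid representations on $k$ terminals, representative families, and the cut-covering lemma. For cut covering, such a bound was known only on acyclic digraphs, by He, Li, and Wahlström [ESA 2021].

It follows that Odd Cycle Transversal and Almost 2-SAT are solvable in randomized time $2.3146^k k^{O(1)}+m\log^{O(1)}m$.

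## 1. Introduction

Data reduction is needed most on inputs that are too large for anything but a few passes. Van Bevern et al. [2] worked in this setting on DAG Partitioning, a relative of Multiway Cut that arises in tracing phrases through the web. Their reduction rules run in linear time and shrink simulated networks with tens of millions of arcs to a few thousand arcs. They also proved that this success cannot become a guarantee: the problem has no kernel of size polynomial in the solution weight unless NP ⊆ coNP/poly.

For the following classical cut problems, the situation is the reverse. Size guarantees exist, but the rules that achieve them are slow.

**Multiway Cut**
*Input:* An undirected multigraph, terminals $a_1,\dots,a_d$, and an integer $k$.
*Question:* Can the terminals be pairwise separated by deleting at most $k$ edges?

**Odd Cycle Transversal**
*Input:* An undirected graph and an integer $k$.
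*Question:* Can the graph be made bipartite by deleting at most $k$ vertices?

**Almost 2-SAT**
*Input:* A 2-CNF formula, possibly with repeated clauses, and an integer $k$.
*Question:* Is there an assignment violating at most $k$ clauses?

We show that for these problems one can have both speed and a guarantee.

**Known results.** Kratsch and Wahlström [17, 18] gave randomized polynomial kernels for Odd Cycle Transversal, Almost 2-SAT, and Multiway Cut with fixed $d$. A central tool is their *cut-covering lemma*: in a digraph with $k$ terminals, some $O(k^3)$ vertices contain a minimum vertex cut between any two sets of terminals. Their algorithm represents a gammoid by inverting a matrix, discards one vertex, and starts over. This takes $O(n^{\omega+1})$ time on $n$ vertices, where $\omega$ is the matrix multiplication exponent (see [10]). Koana and Kumabe [15] recently gave a deterministic polynomial kernel for Odd Cycle Transversal. For unbounded $d$, Multiway Cut has quasipolynomial kernels [6, 25].

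Faster algorithms are known under restrictions. He, Li, and Wahlström [10] compute cut-covering sets in $m\cdot(k\log m)^{O(1)}$ time in *acyclic* digraphs, where they also improve the size to $O(k^2)$. For general digraphs, Anand et al. [1] compute vertex cut sparsifiers in time linear in $m$ but exponential in $k$. The near-linear algorithms of Chalermsook et al. [3] for undirected edge cuts are exponential in the cut size. Haeupler, Jiang, and Saranurak [8] transfer flow algorithms from acyclic to general digraphs, but lose a factor $n^{o(1)}$ in the cut values.

Linear-time kernelization is known for Feedback Vertex Set [11]. Odd Cycle Transversal and Almost 2-SAT are solvable in $4^kk^{O(1)}m$ time [12, 24], and the former also in $3^kk^{O(1)}m$ time [16]. Both are solvable in $2.3146^km^{O(1)}$ time [19].

**Our results.** Call a running time *near-linear* if it is $m\cdot(k\log m)^{O(1)}$. We give randomized near-linear-time algorithms for

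- representing a gammoid on $k$ terminals of an arbitrary digraph (Theorem 1),
- computing the representative families used in kernelization (Theorem 2),
- computing cut-covering sets of size $O(k^3)$ in arbitrary digraphs (Theorem 3), and
- computing polynomial kernels for Multiway Cut with fixed $d$ (Theorem 4), Almost 2-SAT, and Odd Cycle Transversal (Theorem 5).

To our knowledge, no algorithm near-linear in $m$ and polynomial in $k$ was known for any of these tasks on general inputs.

The main idea is to contract strongly connected pieces until the digraph is almost acyclic, where linear algebra is cheap. Contraction destroys cuts. However, all terminal flows of the contracted digraph fit into a subgraph that enters and leaves each piece at few places. We refine the pieces at these places and repeat. We prove that no small cut is overlooked in more than $O(k^3\log^3m)$ rounds. A second, simpler idea replaces the removal of one irrelevant element at a time by the removal of large random batches.

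The refinement loop follows the general scheme of counterexample-guided abstraction refinement [5]. Its components build on network coding [4, 23], Lovász's sparsification of rooted digraphs [20], divide-and-conquer matrix updates [9], sample sets [1, 7], and flows across bisections [14]. The random batches are in the spirit of random contraction [13]. The marking rules and the reformulation of Almost 2-SAT in Section 5 are adapted from Kratsch and Wahlström [18].

**Organization of this paper.** Section 2 fixes notation. Section 3 treats digraphs that are almost acyclic. Section 4 reduces arbitrary digraphs to that case. Section 5 derives the cut-covering sets and the kernels.

## 2. Preliminaries and basic observations

Digraphs may have parallel arcs, and loops are discarded. By $m\ge2$ we denote the size of the input. We assume $1\le k\le m$, and all other numerical parameters are at most polynomial in $m$. For a vertex set $R$, we write $\bar R$ for its complement, $\partial(R)$ for the set of arcs entering $R$, and $\delta(R):=|\partial(R)|$. The function $\delta$ is submodular. A *list* of vertices may contain repetitions, which are counted in expressions such as $|W\cap R|$. A maximum flow of value at most $w$, together with the largest sink side of a minimum cut, can be found by $w+1$ graph searches.

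**Randomization and kernelization.** *With high probability* means with probability at least $1-m^{-a}$, for a constant $a$ of our choice. This refers to the size of the whole input even when a subroutine runs on a part of it. We make polynomially many subroutine calls, so we may assume that all such events occur. Runs exceeding their time bound are aborted. A *randomized polynomial kernel* is an instance of size $k^{O(1)}$ that has the same answer as the input with probability at least $2/3$.

**Rooted digraphs.** A digraph $G=(V,A)$ is *$k$-rooted* if it has a vertex $s$, the *root*, with no entering arcs and at most $k$ leaving arcs. For $B\subseteq V-s$, let
$$\lambda(B):=\min\{\delta(R): B\subseteq R\subseteq V-s\}.$$
This is the maximum number of arc-disjoint paths from $s$ to $B$, so $\lambda(B)\le k$. By submodularity, there is a unique largest minimizer $\operatorname{cl}(B)$.

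A set $R\subseteq V-s$ is *closed* if every proper superset within $V-s$ is entered by more arcs. The boundaries of closed sets are important separators in the sense of Marx [22]. If we merge the roots of several disjoint rooted digraphs, then a union of closed sets, one from each, is closed.

Subspaces $X_v\subseteq\mathbb F^k$ and vectors $x_v\in X_v$, given for all $v$ in a set $T\subseteq V-s$, *represent $G$ on $T$* if, for all $B\subseteq T$ and $v\in T$, the space $X_B:=\sum_{u\in B}X_u$ satisfies
$$\dim X_B=\lambda(B)\qquad\text{and}\qquad x_v\in X_B\iff\lambda(B+v)=\lambda(B).$$

**Two basic observations.**

**Observation 1.** *Let $B\subseteq B'\subseteq V-s$.*

1. *A vertex $v\ne s$ is in $\operatorname{cl}(B)$ if and only if $\lambda(B+v)=\lambda(B)$.*
2. *The set $\operatorname{cl}(B)$ is closed and lies in every closed set containing $B$.*
3. *If $\lambda(B)=\lambda(B')$, then $\operatorname{cl}(B)=\operatorname{cl}(B')$.*

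*Proof.* Item 1 and the closedness of $\operatorname{cl}(B)$ follow from the definitions. Let $R\supseteq B$ be closed. Since $\delta(R\cap\operatorname{cl}(B))\ge\delta(\operatorname{cl}(B))$, submodularity gives $\delta(R\cup\operatorname{cl}(B))\le\delta(R)$. Hence $\operatorname{cl}(B)\subseteq R$. In item 3, the set $\operatorname{cl}(B')$ is a minimizer for $B$ and so lies in $\operatorname{cl}(B)$. The other inclusion is item 2. ∎

The second observation goes back to Lovász [21]. Given vectors $x_v\in\mathbb F^k$ and a family $\mathcal F$ of $d$-tuples, a *tensor basis* is a subfamily whose tensors $x_{v_1}\otimes\dots\otimes x_{v_d}$ form a basis of the span of all these tensors. It has at most $k^d$ members and is found by Gaussian elimination in $|\mathcal F|k^{O(d)}$ field operations.

**Observation 2.** *If some tuple of $\mathcal F$ has all its vectors outside a subspace $X$, then so does some tuple of every tensor basis.*

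*Proof.* The tensor of a tuple has nonzero image in $(\mathbb F^k/X)^{\otimes d}$ exactly if none of its factors lies in $X$. ∎

## 3. Digraphs with few backward arcs

An order of the vertices has *width* $r$ if at most $r$ backward arcs pass over each gap between consecutive vertices. Topological orders have width zero. Throughout this section, a $k$-rooted digraph $G$ is given with an order of width $r$.

### 3.1. Computing a representation

**Construction 1.** The *network* of $G$ has nodes $v^1,\dots,v^k$ for each vertex $v\ne s$. For each arc $e=(u,v)$, it has a node $e^{\rm in}$ with links to $v^1,\dots,v^k$. If $u=s$, then $e^{\rm in}$ is a *source*. Otherwise, there is also a node $e^{\rm out}$, with links from $u^1,\dots,u^k$ and a link to $e^{\rm in}$.

Each link gets an independent uniformly random weight from a field $\mathbb F$ with $2^{\Theta(k\log m)}$ elements. Let $N$ be the identity matrix minus the matrix that has the weight of each link $(y,y')$ in row $y'$ and column $y$. Let $b$ be a matrix with $k$ columns that has distinct unit vectors in the rows of the sources and zeros elsewhere. The *vector of a node* is its row in $x:=N^{-1}b$.

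The *block* of a vertex $v$ consists of the nodes $e^{\rm in}$ of its entering arcs, the nodes $v^j$, and the nodes $e^{\rm out}$ of its leaving arcs, in this order. For an interval $J$ of the vertex order, $N_J$ is the principal submatrix of $N$ on the blocks of $J$.

If the weights are indeterminates, then Mason's theorem [23] states:

> (∗) The rank of the vectors of a node set $U$ equals the maximum number of node-disjoint paths from the sources to $U$.

There are $m^{O(k)}$ minors of $x$, and each is a polynomial of degree $O(km)$ divided by $\det N$. Each $\det N_J$ is a polynomial with constant term one. By the Schwartz–Zippel lemma, with high probability, all $N_J$ are invertible and (∗) holds for the random weights.

**Lemma 1.** *A representation of $G$ on $V-s$ can be computed with high probability in $m\cdot\operatorname{poly}(k,r,\log m)$ time.*

*Proof.* Let $X_v$ be spanned by the vectors of $v^1,\dots,v^k$, and let $x_v$ be the vector of $v^1$. Node-disjoint paths from the sources project to arc-disjoint walks from $s$. Conversely, arc-disjoint paths from $s$ lift to node-disjoint paths: there are at most $k$ of them, and the $j$-th uses the nodes $v^j$. Thus (∗) gives $\dim X_B=\lambda(B)$.

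If $\lambda(B+v)=\lambda(B)$, it follows that $x_v\in X_B$. Otherwise, augmenting a maximum flow into $B$ yields $\lambda(B)$ paths to $B$ and one path to $v$, all arc-disjoint. Giving the last path index 1 shows $x_v\notin X_B$.

It remains to compute $x$. More generally, we solve a system $N_Jy=y_0$ with $j$ right-hand sides. If $J$ is one vertex, then $N_J$ is triangular. Otherwise, split $J$ into halves $J_1,J_2$ and write
$$N_J=M-PP',\qquad M=\begin{pmatrix}N_{J_1}&0\\-F&N_{J_2}\end{pmatrix}.\tag{1}$$
Here $F$ is sparse, and $P$ has one column for each of the at most $r$ arcs from $J_2$ to $J_1$. Compute $M^{-1}y_0$ and $M^{-1}P$ by one recursive call on each half, with at most $j+r$ right-hand sides. Then
$$y=M^{-1}y_0+M^{-1}P\,(I-P'M^{-1}P)^{-1}P'M^{-1}y_0 .$$
The small matrix is invertible because $M$ and $N_J$ are.

The recursion has depth $O(\log m)$, so there are always $j+O(r\log m)$ right-hand sides. The time is $\operatorname{poly}(k,j,r,\log m)$ per vertex of $J$ and per arc incident with $J$. Transposed systems are solved in the same way. ∎

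### 3.2. Reducing the degrees

**Lemma 2.** *In $m\cdot\operatorname{poly}(k,r,\log m)$ time, one can compute with high probability a spanning subgraph of $G$ that has indegrees at most $k$ and the same function $\lambda$.*

*Proof.* We process the vertices $v\ne s$ in order. At $v$, we take a maximum family of arc-disjoint $s$–$v$ paths in the current digraph and delete the arcs entering $v$ that it does not use.

*The deletion preserves $\lambda$.* This is the argument of Lovász [20]. Let $\delta$ and $\delta'$ refer to the digraphs before and after the deletion. Let $Q$ be the sink side of a minimum $s$–$v$ cut before the deletion. The paths use all arcs entering $Q$, so the deleted arcs have both ends in $Q$.

Consider $R\subseteq V-s$. If $v\notin R$, then $\delta'(R)=\delta(R)$. If $v\in R$, then the paths show $\delta'(R\cap Q)\ge\delta'(Q)$, and submodularity gives
$$\delta(R\cup Q)=\delta'(R\cup Q)\le\delta'(R).$$
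Hence no value $\lambda(B)$ drops.

*Finding the arcs to keep.* In the network, set the weights of all links into $v^1,\dots,v^k$ to zero. Consider the vectors of the nodes $e^{\rm in}$ for the arcs $e$ entering $v$. By (∗), a basis among them consists of the last arcs of a maximum family of arc-disjoint $s$–$v$ paths. Take the first basis in a fixed order of the arcs, and restore the weights for these arcs only.

In an error-free run, the sequence of networks is determined by $G$ and has $O(m)$ members. So, with high probability, one choice of weights gives (∗) and invertibility for all of them.

*Maintaining the vectors.* The changes at $v$ affect only links within its block. We process an interval $J$ recursively, given a system
$$N_Jx_J=\alpha z,\qquad z=\beta x_J+\gamma z+\eta,\tag{2}$$
where $z$ consists of $k+O(r\log m)$ auxiliary unknown rows. The invariant is that (2) arises from $Nx=b$ by introducing $z$ and eliminating all nodes outside $J$. It remains valid when weights within blocks of $J$ change. Initially, $\alpha=b$, $\beta=0$, $\gamma=0$, and $\eta$ is the $k\times k$ identity.

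If $J=\{v\}$, then we switch off the links into the nodes $v^j$ and compute $z=(I-\gamma-\beta N_J^{-1}\alpha)^{-1}\eta$ and $x_J$. The inverse exists because the current $N$ and all eliminated blocks are invertible.

Otherwise, use (1) and append the rows $P'x_J$ to $z$. With suitably extended coefficient matrices, (2) becomes
$$N_{J_1}x_1=\alpha_1z,\qquad N_{J_2}x_2=Fx_1+\alpha_2z,\qquad z=\beta_1x_1+\beta_2x_2+\gamma z+\eta .$$
We eliminate $x_2$ and process $J_1$ with the coefficients
$$\bigl(\alpha_1,\ \ \beta_1+\beta_2N_{J_2}^{-1}F,\ \ \gamma+\beta_2N_{J_2}^{-1}\alpha_2\bigr).$$
Afterwards, we eliminate $x_1$ using the modified $N_{J_1}$ and process $J_2$ with
$$\bigl(\alpha_2+FN_{J_1}^{-1}\alpha_1,\ \ \beta_2,\ \ \gamma+\beta_1N_{J_1}^{-1}\alpha_1\bigr).$$
The solver from Lemma 1 computes these products. Each of the $O(\log m)$ recursion levels takes $m\cdot\operatorname{poly}(k,r,\log m)$ time. ∎

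**Lemma 3.** *Let $T\subseteq V-s$ with $|T|\le t$. In $m\cdot\operatorname{poly}(k,t,r,\log m)$ time, one can compute with high probability a spanning subgraph $H$ with indegrees at most $k$, outdegrees at most $(k+1)t$, and $\lambda_H(B)=\lambda(B)$ for all $B\subseteq T$.*

*Proof.* Let $G'$ be the result of Lemma 2. Reverse its arcs and its order, and add a new root with $k+1$ arcs to each vertex of $T$. Apply Lemma 2 again. Remove the new root and reverse back to obtain $H$. The degree bounds hold.

Let $R$ attain $\lambda_H(B)$, and let $L:=V\setminus R$. The second application of Lemma 2 preserved the value $\lambda(L)$ in the reversed digraph. So some $L'$ with $L\subseteq L'\subseteq V$ satisfies
$$\delta_{G'}(V\setminus L')+(k+1)|T\cap L'|\le\delta_H(R)+(k+1)|T\cap L|.$$
As $\delta_H(R)\le k$, this forces $T\cap L'=T\cap L$. Thus $V\setminus L'$ contains $B$ but not $s$, and $\lambda(B)=\lambda_{G'}(B)\le\delta_H(R)=\lambda_H(B)$. The other inequality is trivial. ∎

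## 4. General digraphs

We now approximate an arbitrary digraph by contractions that have orders of small width. Fix a sufficiently large constant $c_0$, and let
$$c:=\lceil c_0\ln m\rceil\ge3,\qquad q:=4(ck+1)^2 .$$

### 4.1. Splitting a strongly connected digraph

A strongly connected digraph can either be split by few arcs, or it has a random sample that no small cut divides evenly. It will be crucial that the bound $q$ below does not depend on the sample size $w$.

**Lemma 4.** *Let $K$ be strongly connected with $n\ge2$ vertices, and let $W$ be a list of $w$ independent uniformly random vertices. Using $O(cw)$ graph searches, one can reach one of the following conclusions, which is correct with high probability.*

*(a) A set $R$ has been found with $\delta(R)\le w$ such that all strong components of $K[R]$ and $K[\bar R]$ have at most $(1-1/w)n$ vertices.*

*(b) Every vertex set $R$ has these two properties:*

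- *(b1) If $\delta(R)\le k$, then $|W\cap R|\le q$ or $|W\cap\bar R|\le q$.*
- *(b2) If $\min\{\delta(R),\delta(\bar R)\}+|W\cap R|\le w/(2c)$, then all strong components of $K[R]$ have at most $3n/4$ vertices.*

*Proof.* A binomial variable $Z$ satisfies $\Pr[Z\ge\frac32\mathbb EZ+y]\le e^{-y/2}$, by Markov's inequality applied to $e^{Z/2}$. There are at most $m^j$ sets of $j$ arcs, and deleting one of these sets leaves at most $m$ strong components. So, with high probability, every nonempty arc set $Y$ and every strong component $J$ of $K-Y$ satisfy
$$|W\setminus J|\le\tfrac32\Bigl(1-\frac{|J|}{n}\Bigr)w+\frac c2|Y|.\tag{3}$$

This implies (b2). The set $R=V(K)$ violates the premise, and $R=\emptyset$ is trivial. Otherwise, let $Y$ be the smaller of $\partial(R)$ and $\partial(\bar R)$, which is nonempty. A strong component $J$ of $K[R]$ is one of $K-Y$. If $|J|>3n/4$, then (3) gives $|W\setminus J|\le 3w/8+w/4$. Hence $|W\cap R|\ge3w/8>w/(2c)$, contradicting the premise.

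Now run the following test $16c$ times. Give the entries of $W$ independent random signs, and let $\sigma(R)$ be the sum of the signs in $R$. Look for a set $R$ with
$$\sigma(R)<-c\,\delta(R)\quad\text{and}\quad\sigma(\bar R)>c\,\delta(R).\tag{4}$$
Condition (4) says that $c\,\delta(R)+\sigma(R)<\min\{0,\sigma(V(K))\}$. The left side is minimized by a minimum cut from the positive to the negative entries, where entries have capacity one and arcs have capacity $c$. The flow value is at most $w$.

Suppose that a test finds $R$. Both sides contain more than $c\,\delta(R)$ entries, so $1\le\delta(R)\le w$. Every strong component $J$ of $K-\partial(R)$ misses one side. Therefore (3) yields $\frac32(1-|J|/n)w>c/2$, and (a) holds.

If no test finds a set, we conclude (b). Suppose that some $R$ violates (b1). A sum of $j>q$ random signs takes each value with probability at most $1/\sqrt j$, and it has at most $ck+1$ possible values in $[-ck,ck]$. So it exceeds $ck$ with probability at least $1/4$, and the same holds for its negative. Thus $R$ satisfies (4) with probability at least $1/16$ in each test. All tests fail to find a set with probability at most $e^{-c}$. ∎

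### 4.2. Refining a contraction

A *contraction* of a $k$-rooted digraph $G$ is obtained by merging each class of a vertex partition in which $\{s\}$ is a class. For a contraction $G_i$, let $\lambda_i(B)$ be the value of $\lambda$ in $G_i$ on the classes that meet $B$. Always $\lambda_i\ge\lambda$, and refining the partition cannot increase $\lambda_i$. Let
$$\rho_0:=k(k+q)\lceil1+\log_{4/3}m\rceil=O(k^3\log^3m).$$

**Lemma 5.** *Given a $k$-rooted digraph $G$ and integers $\rho,t\ge1$, one can run $\rho$ rounds of the following kind in total time $m\cdot\operatorname{poly}(k,\rho,t,\log m)$.*

*Round $i$ outputs a contraction $G_i$, refining the previous one, with an order of width $\operatorname{poly}(k,\rho,t,\log m)$. It then reads a set $T_i\subseteq V-s$ with $|T_i|\le t$, which may depend on all outputs so far.*

*With high probability, for every $R\subseteq V-s$ with $\delta(R)\le k$, at most $\rho_0$ rounds satisfy*
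$$\lambda_i(T_i\cap R)>\delta(R).$$

Let $\tau:=\rho(k+2)t$ and $w:=2c\tau$. We maintain an ordered partition of $V$ into *pieces*, each inducing a strongly connected subgraph. The contraction $G_i$ merges the pieces present at the start of round $i$.

To *split* a piece $P$ along a set $R$, replace it by the strong components of $G[P\cap R]$, followed by those of $G[P\setminus R]$, each group in topological order. The only new backward arcs lead from $P\setminus R$ to $P\cap R$.

We start with the strong components of $G$ in topological order and settle each of them.

**Procedure 1 (Settling a piece $P$).** If $|P|=1$, do nothing. Otherwise, apply Lemma 4 to $G[P]$.

- In case (a), split $P$ along the set found and settle all new pieces.
- In case (b), create a *cluster* $C:=P$. Store with it the sample $W_C$ and two empty lists $\mathrm{Out}_C$ and $\mathrm{In}_C$. Declare $P$ the *hub* of $C$.

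The vertex set and the sample of a cluster never change, but its hub may shrink. At the start of a round, every piece with at least two vertices is the hub of a cluster.

**Procedure 2 (Round $i$).** Apply Lemma 3 to $G_i$ and the pieces meeting $T_i$, obtaining a subgraph $H$. Regard the arcs of $H$ as arcs of $G$. For each piece $P$ that is the hub of a cluster $C$ at the start of the round, do the following.

1. Append to $\mathrm{Out}_C$ the vertices of $T_i\cap P$ and the tail of each arc of $H$ leaving $P$. Append to $\mathrm{In}_C$ the head of each arc of $H$ entering $P$.
2. Compute the largest sets $R^+,R^-\subseteq C$ that minimize, respectively,
$$f^+(U)=\delta_{G[C]}(U)+|W_C\cap U|+|\mathrm{Out}_C\setminus U|,$$
$$f^-(U)=\delta_{G[C]}(C\setminus U)+|W_C\cap U|+|\mathrm{In}_C\setminus U|.$$
3. Split $P$ along $R^+$, and split the resulting pieces along $C\setminus R^-$. If one resulting piece has more than $\frac34|C|$ vertices, it is the hub of $C$ from now on. Otherwise, $C$ has no hub any more. Settle all other resulting pieces.

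*Proof of Lemma 5.* We establish an invariant, then bound the width and the time, and finally count the rounds.

*The invariant.* By Lemma 3, each list has length at most $\tau$. So $f^\pm(R^\pm)\le f^\pm(\emptyset)\le\tau=w/(2c)$. By (b2), a piece inside $R^+$ or $R^-$ has at most $\frac34|C|$ vertices. Every piece produced in step 3 lies inside or outside each of these sets. Therefore:

> (I) At the start of a round, the hub of $C$ is disjoint from all minimizers of $f^+$ and $f^-$ for the current lists.

This also holds for a new cluster, where $\emptyset$ is the only minimizer.

*Width and time.* Each vertex takes part in at most $w\ln m$ splits of case (a), and in at most one execution of step 3 per round. Each of these operations creates at most $w$ backward arcs, since $2\tau\le w$.

The parts of a split piece stay consecutive in the order. So a backward arc over the gap after a piece was created by splitting a superset of that piece. The width is thus at most $w(w\ln m+\rho)$.

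A cluster created inside $C$ has at most $\frac34|C|$ vertices. Hence each vertex lies in at most $1+\log_{4/3}m$ clusters during the entire run. Step 2 consists of two minimum cut computations in $G[C]$ with flow value at most $\tau$. Together with Lemmas 3 and 4, this gives the time bound.

*Counting the rounds.* Fix $R\subseteq V-s$ with $\delta(R)\le k$. Call a cluster $C$ *outer* if $|W_C\cap R|\le q$, and *inner* otherwise. By (b1), an inner cluster has $|W_C\setminus R|\le q$.

Call a piece *mixed* if it meets both $R$ and $\bar R$. A round *corrects* $C$ if the hub of $C$ is mixed at the start of the round and

- $C$ is outer and a vertex of $R$ is appended to $\mathrm{Out}_C$, or
- $C$ is inner and a vertex of $\bar R$ is appended to $\mathrm{In}_C$.

**Claim 1.** *If round $i$ corrects no cluster, then $\lambda_i(T_i\cap R)\le\delta(R)$.*

Let $\tilde R$ consist of the pieces contained in $R$ and the mixed hubs of inner clusters. No outer cluster is corrected. So $\tilde R$ contains every piece meeting $T_i\cap R$, and every arc of $H$ that leaves a piece outside $\tilde R$ has its tail in $\bar R$. No inner cluster is corrected either. So every arc of $H$ that enters a piece of $\tilde R$ has its head in $R$.

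Hence all arcs of $H$ entering $\tilde R$ belong to $\partial(R)$. Since $\{s\}\notin\tilde R$, Lemma 3 gives $\lambda_i(T_i\cap R)\le\delta_H(\tilde R)\le\delta(R)$.

**Claim 2.** *Each cluster is corrected in at most $k+q$ rounds.*

Let $C$ be outer. For a list $O$ of vertices of $C$, let $\mu(O)$ be the maximum number of arc-disjoint paths in $G[C]$ from distinct entries of $W_C$ to distinct entries of $O$. Paths of length zero are allowed. This is the rank function of a gammoid on the entries, so it is monotone and submodular. By Menger's theorem, $\mu(\mathrm{Out}_C)=\min f^+$.

In a correcting round, a vertex $v\in R$ of the hub is appended, and we may regard it as appended first. By (I), no minimizer of $f^+$ contains $v$. Appending $v$ raises $f^+$ by one on all sets not containing $v$, so it raises $\mu(\mathrm{Out}_C)$. By submodularity, it also raises $\mu(\mathrm{Out}_C\cap R)$. But at all times
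$$\mu(\mathrm{Out}_C\cap R)\le\delta(R)+|W_C\cap R|\le k+q .$$
For an inner cluster, reverse the arcs and use $\bar R$, $\mathrm{In}_C$, and $f^-$. This proves the claim.

Finally, a mixed hub is strongly connected, so it contains both ends of an arc of $\partial(R)$. Thus at most $k(1+\log_{4/3}m)$ clusters are ever corrected. The two claims now bound the number of rounds by $\rho_0$. The argument used only the conclusions of Lemmas 3 and 4, so it applies to all $R$ simultaneously. ∎

### 4.3. Representations and representative families

**Theorem 1.** *Given a $k$-rooted digraph $G$ and a set $T\subseteq V-s$, a representation of $G$ on $T$ can be computed with high probability in $m\cdot\operatorname{poly}(k,|T|,\log m)$ time.*

*Proof.* Run Lemma 5 with $\rho=\rho_0+1$ and $T_i=T$ in all rounds. Suppose $\lambda_\rho(B)>\lambda(B)$ for some $B\subseteq T$, and let $R:=\operatorname{cl}(B)$. Then every round has $\lambda_i(T\cap R)\ge\lambda_\rho(B)>\delta(R)$, which is impossible.

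So $\lambda_\rho$ and $\lambda$ agree on all subsets of $T$. Apply Lemma 1 to $G_\rho$, and give each vertex the subspace and the vector of its piece. ∎

To represent the gammoid of a digraph with sources $S$ on a ground set $T$, replace each vertex $v$ by an arc $(v^-,v^+)$. Join a root to $v^-$ for each $v\in S$. The vectors of the vertices $v^+$ with $v\in T$ then represent the gammoid.

Kernelization needs more, because the relevant vertices are not known in advance. The next theorem selects them from the whole digraph. A tuple *avoids* $R$ if none of its entries lies in $R$.

**Theorem 2.** *Let $d$ be fixed. Given a $k$-rooted digraph $G$ and a family $\mathcal F$ of $d$-tuples over $V-s$, one can compute in near-linear time a subfamily $\mathcal F'$ with $|\mathcal F'|\le k^d$. With high probability, every closed set avoided by a tuple of $\mathcal F$ is avoided by a tuple of $\mathcal F'$.*

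*Proof.* Run Lemma 5 with $\rho=(k+1)(\rho_0+1)$ and $t=dk^d\rho$, and let $T_0:=\emptyset$. In round $i$, represent $G_i$ by Lemma 1 and compute a tensor basis $\mathcal F_i$ of $\mathcal F$. Obtain $T_i$ by adding the entries of its tuples to $T_{i-1}$.

Let $R$ be closed and avoided by $f\in\mathcal F$. Suppose that no tuple of any $\mathcal F_i$ avoids $R$, and let $B_i:=T_i\cap R$. We claim that every round satisfies
$$\lambda_i(B_i)>\lambda(B_{i-1}).\tag{5}$$
This is clear if $\lambda_i(B_{i-1})>\lambda(B_{i-1})$, so assume equality. By Observation 1, the entries $v$ of $f$ lie outside $\operatorname{cl}(B_{i-1})$, and hence
$$\lambda_i(B_{i-1}+v)\ge\lambda(B_{i-1}+v)>\lambda(B_{i-1})=\lambda_i(B_{i-1}).$$
So, in the representation of $G_i$, all vectors of $f$ lie outside $X_{B_{i-1}}$. By Observation 2, the same holds for some tuple of $\mathcal F_i$. This tuple has an entry $v'\in R$. Then $v'\in B_i$ and $\lambda_i(B_{i-1}+v')>\lambda_i(B_{i-1})$, which proves (5).

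At most $k$ rounds have $\lambda(B_i)>\lambda(B_{i-1})$. In every other round, $R_i:=\operatorname{cl}(B_i)$ satisfies $\lambda_i(T_i\cap R_i)>\delta(R_i)$ by (5). By Observation 1, there are at most $k+1$ different sets $R_i$. Lemma 5 thus gives $\rho\le k+(k+1)\rho_0$, a contradiction.

Hence $\bigcup_i\mathcal F_i$ has the required property, but it may be too large. Represent $G$ on $T:=T_\rho$ by Theorem 1, and let $\mathcal F'$ be a tensor basis of $\bigcup_i\mathcal F_i$. For closed $R$ and $v\in T$, Observation 1 shows that $v\in R$ if and only if $x_v\in X_{T\cap R}$. Observation 2 finishes the proof. ∎

Applying Theorem 2 repeatedly, and removing the selected tuples each time, gives the form we use for marking.

**Corollary 1.** *For $j\le k$, one can select at most $jk^d$ members of $\mathcal F$ in near-linear time so that, with high probability, the following holds. Whenever a closed set is avoided by at most $j$ members, all of them are selected.*

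## 5. Data reduction

### 5.1. Removing many elements at once

Corollary 1 will let us mark all elements that belong to *every* optimal solution. Any one unmarked element can then be made undeletable, but two of them might together hit all optimal solutions. For a sparse random batch, this is unlikely.

Let $\mathcal S$ be a nonempty family of subsets of a set $E$, where $|E|\le m$ and each member has at most $k$ elements. A *$\mu$-marking* is a procedure that, given $Q\subseteq E$, marks at most $\mu$ elements of $Q$. If $Q$ contains a member of $\mathcal S$, then it must mark, with high probability, all elements common to the members contained in $Q$.

**Lemma 6.** *With $O(k^2\log^2m)$ calls to a $\mu$-marking, one can compute a set $Q$ with $|Q|\le2\mu$ that contains a member of $\mathcal S$ with probability at least $3/4$.*

*Proof.* Let $\ell:=\ln(10m)$ and $p:=1/(20k^2\ell)$. Start with $Q=E$. While $|Q|>2\mu$, call the marking and remove each unmarked element independently with probability $p$. If the loop has not ended after $\lceil2\ell/p\rceil$ iterations, return $\emptyset$.

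Each iteration multiplies the expected size of $Q$ by at most $1-p/2$. So the loop fails to end with probability at most $me^{-\ell}=1/10$.

Consider an iteration at whose start $Q$ contains some $X\in\mathcal S$. For each unmarked $e\in X$, fix a member $X_e\subseteq Q$ of $\mathcal S$ with $e\notin X_e$. If no member survives, then some $e\in X$ and some $e'\in X_e$ were both removed. Since $e\ne e'$, this has probability at most $k^2p^2$. Over all iterations, these probabilities sum to at most $1/10+1/400$. The remaining slack covers errors of the marking. ∎

### 5.2. Covering minimum cuts

**Lemma 7.** *Given a digraph $D$, a vertex set $T$, and $k$, one can compute a set $Z$ of $O(k^3|T|^2)$ arcs in $m\cdot\operatorname{poly}(k,|T|,\log m)$ time with the following property. For any fixed disjoint $A,B\subseteq T$ such that some $A$–$B$ arc cut has size at most $k$, the set $Z$ contains a minimum $A$–$B$ arc cut with probability at least $3/4$.*

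*Proof.* We give a marking, independent of $A$ and $B$, for the family of minimum $A$–$B$ cuts. Given $Q$, let $D_Q$ have $k+1$ copies of each arc outside $Q$. Take $D_Q$ and a disjoint reversed copy, and add a root with $k+1$ arcs to each vertex of $T$ in both. For each arc $(u,v)\in Q$, form the pair consisting of $u$ in the first copy and $v$ in the second. Mark the arcs selected by Corollary 1 with $j=k$. These are $O(k^3|T|^2)$ arcs.

Suppose that $Q$ contains a minimum cut. The minimum cuts of $D_Q$ are then exactly those of $D$ that lie in $Q$. Let $L$ be their smallest source side and $R$ their smallest sink side. These sets are disjoint.

The set $\bar L$ is closed in the first copy. Indeed, a proper superset containing a vertex of $A$ gains $k+1$ root arcs and loses at most $k$ other arcs. Any other proper superset is the sink side of an $A$–$B$ cut that is not minimum. Likewise, $\bar R$ is closed in the second copy.

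The pairs avoiding the union of these two closed sets are those of the arcs from $L$ to $R$. There are at most $k$ such arcs, so all are marked. They include every arc that lies in all minimum cuts of $D_Q$. Now apply Lemma 6. ∎

In the next theorem, vertex cuts may contain terminals. Kratsch and Wahlström [18] proved the same statement with polynomial running time, and we use their algorithm in the last step.

**Theorem 3.** *Given a digraph $D$ and vertex sets $S,T$ of size at most $k$, one can compute in near-linear time a set of $O(k^3)$ vertices that, with high probability, contains a minimum $A$–$B$ vertex cut for all $A\subseteq S$ and $B\subseteq T$.*

*Proof.* Replace each vertex $v$ by an arc $(v^-,v^+)$, and each arc $(u,v)$ by $k+1$ copies of $(u^+,v^-)$. Use the terminals $v^-$ for $v\in S$ and $v^+$ for $v\in T$. Minimum vertex cuts now correspond to minimum arc cuts, and they have size at most $k$.

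There are at most $4^k$ pairs $(A,B)$. With high probability, the union of $O(k+\log m)$ independent runs of Lemma 7 covers all of them. Adding $S\cup T$ to the corresponding vertices gives a cut-covering set $Z$ of size $\operatorname{poly}(k,\log m)$.

With $|Z|$ graph searches, build the digraph on $Z$ that has an arc $(u,v)$ whenever $D$ has a $u$–$v$ path with no inner vertex in $Z$. Its $A$–$B$ vertex cuts are exactly those of $D$ that lie in $Z$. Apply the algorithm of [18] to it. ∎

### 5.3. Multiway Cut

**Theorem 4.** *For every fixed $d$, Multiway Cut with $d$ terminals has a randomized kernel with $O(k^{d+1})$ edges that is computable in near-linear time.*

*Proof.* For a yes-instance $G$, let $\mathcal S$ be the family of minimum multiway cuts. We describe a marking. Given $Q$, replace each edge by two opposite arcs, and take $k+1$ copies of both if the edge is not in $Q$. For each $e\in Q$, add a vertex $z_e$ with arcs from both ends of $e$. Add a root with $k+1$ arcs to each terminal.

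Take $d$ copies of this digraph and merge their roots. The tuple of $e$ consists of the $d$ copies of $z_e$. Mark the $O(k^{d+1})$ edges selected by Corollary 1 with $j=k$.

Suppose that $X\in\mathcal S$ lies in $Q$. Then $X$ is the set of edges between the classes of a partition $V_1,\dots,V_d$ of $V(G)$ with $a_i\in V_i$. In the $i$-th copy, let $R_i:=\operatorname{cl}(V_i)$ and $U_i:=R_i\cap V(G)$. As $R_i$ is the largest minimizer, it contains $z_e$ if and only if both ends of $e$ lie in $U_i$.

We have $\delta(R_i)\le\delta(V_i)\le2k+1$. Therefore $U_i$ contains no terminal besides $a_i$, all its boundary edges lie in $Q$, and it has no more boundary edges than $V_i$. The partition into $U_i$ and the sets $V_h\setminus U_i$ for $h\ne i$ thus defines another member of $\mathcal S$ within $Q$.

An edge common to all such members cannot have both ends in any $U_i$. Its tuple therefore avoids the closed set $\bigcup_iR_i$. An edge outside $X$ has both ends in some $V_i$, so its tuple does not avoid this set. Hence at most $k$ tuples avoid it, and all common edges are marked.

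Apply Lemma 6 and contract all edges outside the resulting set. Answer no if two terminals merge. Otherwise, delete loops and isolated non-terminals. A no-instance stays a no-instance, and a yes-instance stays one with probability at least $3/4$. ∎

### 5.4. Almost 2-SAT and Odd Cycle Transversal

Here no terminals are given, so we first compute an approximate solution.

**Lemma 8.** *Given an instance of Almost 2-SAT, one can in near-linear time either answer no, correctly with high probability, or find $\operatorname{poly}(k,\log m)$ clauses whose deletion makes the formula satisfiable.*

*Proof.* In the implication digraph, a clause $u\vee v$ gives the arcs $(\neg u,v)$ and $(\neg v,u)$. Call a strong component *conflicting* if it contains a literal and its negation. Such a component is closed under negation. The formula is satisfiable if and only if no component is conflicting.

We repeat the following while there are conflicting components. If there are more than $k$, answer no. Otherwise, apply Lemma 4 to each, with $2k$ in place of $k$ and with $w=8q$. In case (b), answer no. In case (a), delete the clauses of the at most $w$ arcs entering the set found.

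The size of the largest conflicting component drops by a factor $1-1/w$ in each iteration. So there are $O(w\log m)$ iterations, and $O(kw^2\log m)$ clauses are deleted.

Suppose that some assignment violates at most $k$ clauses. In each conflicting component, exactly half of the literals are false. Their set is entered by at least one and at most $2k$ arcs, all from violated clauses. Different conflicting components contain arcs of different clauses, so there are at most $k$ of them. By Chernoff's bound, with high probability both halves receive more than $q$ entries of the sample. Then (b1) is false, and we do not answer no. ∎

**Theorem 5.** *Almost 2-SAT and Odd Cycle Transversal have randomized polynomial kernels computable in near-linear time. Moreover, both reduce in near-linear time to Almost 2-SAT instances of size $\operatorname{poly}(k,\log m)$ with the same $k$, with error probability at most $0.3$.*

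*Proof.* For Odd Cycle Transversal, introduce variables $v_0,v_1$ and the clause $v_0\vee v_1$ for each vertex $v$. For each edge $uv$ and each $i\in\{0,1\}$, add $k+1$ copies of $\neg u_i\vee\neg v_i$. Violated clauses correspond to deleted vertices, so it suffices to treat Almost 2-SAT.

*Step 1: a cut problem with forbidden pairs.* Apply Lemma 8, and let $Y$ be the set of variables in the clauses found. After renaming, the all-false assignment satisfies every clause without a variable from $Y$.

We build a digraph $D$. Its vertices are all positive literals and the negative literals over $Y$. Let $S$ be the set of the $2|Y|$ literals over $Y$. Every clause contains the negation of a vertex, so it can be written as $\neg u\vee v$ or $\neg u\vee\neg v$ with vertices $u,v$. Fix one such form for each clause.

- For $\neg u\vee v$, add the arc $(u,v)$.
- For $\neg u\vee\neg v$, add a new vertex $z$ and the arc $(u,z)$, and put the pair $(z,v)$ into a family $\mathcal F$.

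Call a vertex set $L$ *good for $\mathcal F$* if it contains exactly one literal of each variable in $Y$, contains no pair of $\mathcal F$ entirely, and is left by at most $k$ arcs.

A good set defines an assignment, and each violated clause has its arc leaving $L$. Conversely, given an assignment, take the true literals that are vertices, and add each $z$ whose $u$ is true and whose $v$ is false. This set contains no pair, and only arcs of violated clauses leave it. So the input is a yes-instance if and only if a good set exists.

*Step 2: few pairs.* Add a root with $k+1$ arcs to each vertex of $S$, and compute $\mathcal F'$ by Theorem 2. Let $L$ be good for $\mathcal F'$, and let $R:=\operatorname{cl}(V(D)\setminus L)$. Then
$$\delta_D(R)+(k+1)|S\cap R|\le k+(k+1)|S\setminus L| .$$
This implies $S\cap R=S\setminus L$ and $\delta_D(R)\le k$. No pair of $\mathcal F'$ avoids $R$, so no pair of $\mathcal F$ does. Thus $V(D)\setminus R$ is good for $\mathcal F$, and we may replace $\mathcal F$ by $\mathcal F'$.

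*Step 3: few deletable arcs.* Let $T$ consist of $S$ and the vertices in pairs of $\mathcal F'$. Compute $Z$ for $D$, $T$, and $k$ by Lemma 7. Whether $L$ is good depends only on $L\cap T$ and the number of arcs leaving $L$. So, if a good set exists, then with probability at least $3/4$ there is one that is left only by arcs of $Z$.

We output a formula whose variables are the vertices of $T$ and the ends of the arcs in $Z$. It has the clause $\neg u\vee v$ for each arc $(u,v)\in Z$. In addition, it has $k+1$ copies of each of the following:

- $\neg u\vee v$, whenever $u$ reaches $v$ in $D-Z$;
- $\neg u\vee\neg v$, for each pair $(u,v)\in\mathcal F'$;
- $u\vee v$ and $\neg u\vee\neg v$, whenever $u$ and $v$ are the two literals of a variable in $Y$.

A good set left only by arcs of $Z$ gives an assignment violating at most $k$ clauses. Conversely, given such an assignment, take all vertices reachable in $D-Z$ from true variables. This set contains no false variable, and it is good. The formula has size $\operatorname{poly}(k,\log m)$ and is built by $\operatorname{poly}(k,\log m)$ graph searches. This proves the second statement.

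For the kernels, apply the randomized polynomial-time polynomial kernelization for Almost 2-SAT [18] to this small formula, with error probability at most $0.01$. For Odd Cycle Transversal, which is NP-hard, follow it by a polynomial-time reduction back to that problem. ∎

**Corollary 2.** *If Almost 2-SAT is solvable in $\gamma^km^{O(1)}$ time for a constant $\gamma>1$, then Almost 2-SAT and Odd Cycle Transversal are solvable in randomized time $\gamma^kk^{O(1)}+m\log^{O(1)}m$. By [19], this holds for $\gamma=2.3146$.*

*Proof.* Reducing by Theorem 5 and solving the small instance takes $(m+\gamma^k)\cdot\operatorname{poly}(k,\log m)$ time. If $\gamma^k\ge m$, then $\log m=O(k)$. Otherwise, $k=O(\log m)$. ∎

## 6. Outlook

We have shown that matroid-based data reduction for cut problems does not require linear algebra of superlinear polynomial cost in the input size, even on digraphs with cycles. Since the algorithms first shrink the input to size $\operatorname{poly}(k,\log m)$, any better polynomial-time kernel for Almost 2-SAT, or any smaller polynomial-time computable cut-covering set, becomes near-linear as well.

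Our running time is $k^{O(1)}m$ once $k\ge\log^\varepsilon m$ for a fixed $\varepsilon>0$. We do not know whether the logarithmic factors can be removed for smaller $k$. It would also be interesting to combine our speed with the determinism of Koana and Kumabe [15].

The polynomial in $k\log m$ has a high degree, and we have not implemented the algorithms. The number of rounds in Lemma 5 is a worst-case bound over all small cuts. Measuring how many rounds are needed on real networks is a natural first step towards rules as practical as those of van Bevern et al. [2].
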